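# A short proof of the optimal Sobolev estimates for the fractional Dirichlet problem in Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Yang recently found the optimal range of $L^q\to W^{t,p}$ estimates for the fractional Dirichlet problem in bounded Lipschitz domains. We give a short proof of their theorem, including the domain-dependent ranges, the critical Sobolev line and optimality. One energy comparison and one barrier bound the Green function in boundary strips. Testing the equation with a bump function turns these bounds into the Sobolev estimate. Only textbook facts are quoted.

## 1. Introduction

Let $n\ge2$, $0<s<1$, and
$$Lu(x)=(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\!\int\frac{u(x)-u(z)}{|x-z|^{n+2s}}\,dz .$$
Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain: for some $r_0>0$, in each ball $B(\xi,r_0)$ with $\xi\in\partial\Omega$, it is a rotated Lipschitz epigraph with a uniform Lipschitz constant. Put
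$$\delta(x)=\operatorname{dist}(x,\Omega^c),\qquad \Sigma_h=\{0<\delta<h\},\qquad D_r(\xi)=\Omega\cap B(\xi,r).$$
Let $G$ be the Green function, extended by zero. The Green potential $u=\mathcal Gf=\int_\Omega G(\cdot,y)f(y)\,dy$ solves $Lu=f$ in $\Omega$, with $u=0$ in $\Omega^c$. We write $W^{t,p}$ for the Sobolev–Slobodeckij spaces.

### The theorem

A function $U\ge0$ with $\int U(1+|x|)^{-n-2s}<\infty$ is *admissible* in a ball $B$ if it is continuous in $B$, $s$-harmonic in $B\cap\Omega$, and zero on $B\setminus\Omega$. Following [MY], let $p^{\rm vol}_\Omega$ be the supremum of the $p$ for which
$$\Big(\frac1{|D_r(\xi)|}\int_{D_r(\xi)}\Big(\frac U{\delta^s}\Big)^p\Big)^{1/p}\le \frac C{|D_r(\xi)|}\int_{D_r(\xi)}\frac U{\delta^s} \tag{1}$$
whenever $\xi\in\partial\Omega$, $8r<r_0$ and $U$ is admissible in $B(\xi,8r)$.

Call $\beta\in(0,s)$ a *decay exponent* of $\Omega$ if
$$G(x,y)\le C\,\delta(x)^\beta|x-y|^{2s-n-\beta}. \tag{2}$$
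The exponent $\beta_\Omega$ of [MY] is defined by requiring $U\le CU(A)(\delta/r)^{\beta_\Omega}$ on $D_r(\xi)$, for $U$ as in (1) and a corkscrew point $A\in D_r(\xi)$. Every such exponent satisfies (2). To see this, take $U=G(\cdot,y)$, $\xi$ nearest to $x$, and $r$ a small multiple of $|x-y|$, and use $G\le C|x-y|^{2s-n}$.

Finally, set
$$b=\begin{cases}s-\frac12&\text{if } n=2,\ s>\frac12,\\ 0&\text{otherwise,}\end{cases}\qquad P(t,\beta)=\frac{1+2(s-\beta)}{t-\beta},\qquad P_0=P(t,b).$$

**Theorem 1** (Ma–Yang). *Let $s\le t<\min\{2s,s+\frac12\}$, and let $p,q\in(1,\infty)$ satisfy*
$$\frac1p\ge\frac1q-\frac{2s-t}n. \tag{3}$$
*Consider the estimate*
$$\|\mathcal Gf\|_{W^{t,p}(\mathbb R^n)}\le C\|f\|_{L^q(\Omega)},\qquad C=C(n,s,t,p,q,\Omega). \tag{4}$$

*(a) It holds if $p<P(t,\beta)$ for some decay exponent $\beta$.*

*(b) Every bounded Lipschitz domain has a decay exponent $\beta>b$.*

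*(c) It holds if $t=s$ and $p<p_\Omega^{\rm vol}$.*

*(d) For every $p>P_0$ there is a bounded Lipschitz domain for which $\mathcal G1\notin W^{t,p}(\mathbb R^n)$.*

The function $P(t,\beta)=2+\frac{1+2s-2t}{t-\beta}$ is strictly increasing in $\beta$, and $Q(P)=\frac{nP}{n+(2s-t)P}$ is strictly increasing in $P$. With $\beta$ from (b), put $Q_0=Q(P_0)$ and $\eta=Q(P(t,\beta))-Q_0>0$. Then (a) gives (4) for
$$1<q<Q_0+\eta,\qquad 1<p\le\frac{nq}{n-(2s-t)q},$$
where
$$Q_0=\frac4{1+2s}\ \text{ if } n=2,\ s>\tfrac12,\qquad Q_0=\frac{n(2s+1)}{nt+(2s-t)(2s+1)}\ \text{ otherwise.}$$
Thus Theorem 1 contains Theorems 1.3, 1.5 and 1.9 and Corollary 1.7 of [MY].

### Previous work and what is new

The model result for the Laplacian is due to Dahlberg [Da]. For the fractional Laplacian and $p=2$, sharp regularity was proved by Borthagaray and Nochetto [BN], using Savaré's difference quotients [Sa]. Colombo, Fernández-Real and Ros-Oton [CFR] gave another proof of the Sobolev estimates for $p=2$.

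To my knowledge, the only earlier proof of Theorem 1 is that of [MY]. It rests on three substantial results:

- the square estimate on distance level sets from [CFR], which comes from a fractional Pohozaev identity;
- the boundary Harnack principle [Bo];
- the theory of homogeneous $s$-harmonic functions in cones [Mi, TTV].

It derives a bound for $\mathcal Gf/\delta^t$ from these. It then recovers the Sobolev norm using Whitney cubes, interior derivative estimates and Lorentz-space interpolation.

The new contribution here is the proof, which uses none of these tools.

1. The square estimate and boundary Harnack are replaced by one comparison of a solution with a slightly deformed copy of itself (Lemma 4).
2. The quotient estimate and the Whitney argument are replaced by one direct estimate of Littlewood–Paley pieces (Proposition 2).
3. The theory of cones is replaced by one explicit integral, which gives both the planar gain and its sharpness.
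4. The Cantor counterexample is reduced to comparison with a difference of two Riesz potentials.

Several ideas are borrowed. The deformation is in the spirit of Hadamard's variation and of [Sa, ASSS, BN]. The sum over scales uses Hedberg's trick [He]. The use of dyadic annuli, the shape of the counterexample domains, and the idea of iterating a lower bound over scales come from [MY].

### Standard facts

We use the following; see [La, BB+, FR] for (F1) and (F2), [Si, §2] for (F3), and [Tr] for (F4). Let $X=\{w\in W^{s,2}(\mathbb R^n):w=0\text{ a.e. in }\Omega^c\}$ and
$$\mathcal E(v,w)=\frac{c_{n,s}}2\iint\frac{(v(x)-v(z))(w(x)-w(z))}{|x-z|^{n+2s}}\,dx\,dz,\qquad \mathcal E(v)=\mathcal E(v,v).$$

**(F1)** $G$ is symmetric, and $0<G(x,y)\le C|x-y|^{2s-n}$ on $\Omega\times\Omega$. The function $G(\cdot,y)$ is admissible in every ball not containing $y$. For $f\in L^1(\Omega)$, $L\mathcal Gf=f$ in $\Omega$ in the sense of distributions. For bounded $f$, we have $\mathcal Gf\in X\cap C(\mathbb R^n)$ and $\mathcal E(\mathcal Gf,w)=\int fw$ for all $w\in X$.

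**(F2)** In a ball $B(y,\rho)$, the Dirichlet problem is solved by M. Riesz's positive Poisson kernel. The solution is continuous up to the sphere if the data are continuous near it. At the centre the kernel is $c\rho^{2s}(|z-y|^2-\rho^2)^{-s}|z-y|^{-n}$, for $|z-y|>\rho$.

**(F3)** (Maximum principle.) Let $O$ be bounded and open. Let $w$ be integrable against $(1+|x|)^{-n-2s}$, continuous in $O$ and lower semicontinuous on $\overline O$. If $Lw\ge0$ in $O$ and $w\ge0$ in $O^c$, then $w\ge0$.

**(F4)** Let $1<p<\infty$ and $0<t<2$. Then $\|u-2u(\cdot-z)+u(\cdot-2z)\|_p\le C|z|^t\|u\|_{W^{t,p}}$. If $t\ne1$, then
$$\|u\|_{W^{t,p}}^p\approx\|u\|_p^p+\sum_{j\ge1}2^{jtp}\|\theta(2^{-j}D)u\|_p^p,$$
where $\theta$ is the usual Littlewood–Paley multiplier, supported in $\{\frac12\le|k|\le2\}$.

We also use the fractional Sobolev inequality and the $L^q$ boundedness of the Hardy–Littlewood maximal operator $\mathcal M$. Except in Section 5, we dilate so that $\operatorname{diam}\Omega\le1$ and $r_0\le1$. Constants in $\lesssim$ depend only on $n$, $\Omega$ and the exponents.

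## 2. From boundary strips to Sobolev norms

Let $A(y,r)=\{x:r\le|x-y|<2r\}$. We say that the *strip estimate* $S(p,\sigma)$ holds if
$$\|G(\cdot,y)\|_{L^p(\Sigma_h\cap A(y,r))}\lesssim r^{2s-n+n/p}\min\{1,h/r\}^\sigma\qquad(y\in\Omega,\ 0<r\le1,\ h>0).$$
By (F1), this is automatic when $h/r$ is bounded below.

**Proposition 2.** *Let $p,q\in(1,\infty)$ satisfy (3), and let $0<t<\min\{\sigma,2s\}$ with $t\neq1$. Then $S(p,\sigma)$ implies (4).*

*Proof.* Decreasing $\sigma$ and $q$ if necessary, we may assume that $t<\sigma<2s$ and $q<p$, with (3) still valid. Let $f\ge0$ with $\|f\|_q=1$, extended by zero, and let $u=\mathcal Gf$. Sums over $r$ or $h$ run over $\{1,\frac12,\frac14,\dots\}$. Put
$$f_r(y)=r^{-n}\int_{B(y,4r)}f,\qquad F_r=\Big(\int f f_r^{\,p-1}\Big)^{1/p},\qquad N(h)=\sum_r\min\{1,h/r\}^\sigma r^{2s}F_r .$$

*Step 1: summing the scales.* Write $\lambda=r^{-n/q}$. Hölder's inequality gives $f_r\lesssim\min\{\mathcal Mf,\lambda\}$, and (3) gives $r^{(2s-t)p}\le\lambda^{q-p}$. Since $1<q<p$, summing two geometric series yields
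$$\sum_r(r^{2s-t}F_r)^p\lesssim\int f\sum_r\lambda^{q-p}\min\{\mathcal Mf,\lambda\}^{p-1}\lesssim\int f\,(\mathcal Mf)^{q-1}\lesssim1 .$$
Now $h^{-t}N(h)=\sum_r\min\{(r/h)^t,(h/r)^{\sigma-t}\}\,r^{2s-t}F_r$. So Young's inequality for sequences gives
$$\sum_h\big(h^{-t}N(h)\big)^p\lesssim1. \tag{5}$$

*Step 2: the size of $u$ in a strip.* Let $K\ge0$ be a kernel that vanishes for $|x-y|\ge2r$. If $|x-y|<2r$, then $B(x,2r)\subset B(y,4r)$. Hölder's inequality for the measure $f\,dy$ therefore gives
$$\Big(\int K(x,y)f(y)\,dy\Big)^p\le\int K(x,y)^p\,\big(r^nf_r(y)\big)^{p-1}f(y)\,dy .$$
Integrating in $x$, we get
$$\Big\|\int K(\cdot,y)f(y)\,dy\Big\|_p\le r^{n-n/p}F_r\,\sup_y\|K(\cdot,y)\|_p. \tag{6}$$
Apply this to $K(x,y)=G(x,y)\mathbf 1_{\Sigma_h\cap A(y,r)}(x)$ and sum over $r$. By $S(p,\sigma)$,
$$\|u\|_{L^p(\Sigma_h)}\lesssim N(h)\qquad\text{for all }h>0. \tag{7}$$
In particular $\|u\|_p\lesssim N(1)\lesssim 1$.

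*Step 3: testing with a bump.* Fix a radial $\psi\in C_c^\infty(B(0,\frac12))$ with $\psi\ge0$ and $\int\psi=1$. Let $\varphi=L\psi$, so that $|\varphi(z)|\lesssim(1+|z|)^{-n-2s}$. For dyadic $h\le1$, put $\psi_h=h^{-n}\psi(\cdot/h)$ and $\varphi_h=h^{-n}\varphi(\cdot/h)$.

If $\delta(x)\ge h$, then $\psi_h(x-\cdot)$ is a test function in $\Omega$, so $\varphi_h*u(x)=h^{2s}\psi_h*f(x)$. By (6),
$$\|\varphi_h*u\|_{L^p(\{\delta\ge h\})}\lesssim h^{2s}F_h\le N(h).$$

If $\delta(x)<h$, which includes all $x\notin\Omega$, write $\varphi_h*u(x)=\int\varphi(z)u(x-hz)\,dz$. Here $\delta(x-hz)<(1+|z|)h$, and $N(ah)\le a^\sigma N(h)$ for $a\ge1$. Minkowski's inequality, (7) and $\sigma<2s$ give
$$\|\varphi_h*u\|_{L^p(\{\delta<h\})}\lesssim N(h)\int(1+|z|)^{\sigma-n-2s}\,dz\lesssim N(h).$$

Finally, $\hat\varphi(k)=|k|^{2s}\int\psi(x)\cos(k\cdot x)\,dx$ is smooth and positive on $\{\frac12\le|k|\le2\}$. So $\theta/\hat\varphi$ is the Fourier transform of a Schwartz function, and
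$$\|\theta(hD)u\|_p\lesssim\|\varphi_h*u\|_p\lesssim N(h).$$
Now (4) follows from (5) and (F4). ∎

## 3. The strip estimates: proofs of (a) and (c)

We first smooth the pole of $G$. For $y\in\mathbb R^n$ and $0<r\le1$, put
$$\Phi(z)=\Phi_{y,r}(z)=r^{-n}\big(1+|z-y|/r\big)^{-n-2s},\qquad v=v_{y,r}=\mathcal G\Phi .$$
Since $\Phi\le r^{-n}$ and $\int\Phi\lesssim1$, (F1) gives
$$0\le v\lesssim r^{2s-n},\qquad \mathcal E(v)=\int\Phi v\lesssim r^{2s-n}. \tag{8}$$
The next lemma is the classical sub-mean-value inequality.

**Lemma 3.** *If $U$ is admissible in $B(y,r)$, then $U(y)\lesssim\int U\Phi_{y,r}$. In particular, $G(x,y)\lesssim v_{y,r}(x)$ for $|x-y|\ge r$.*

*Proof.* Let $\rho<r$. By (F3) in $\Omega\cap B(y,\rho)$, the function $U$ is at most its Poisson integral in $B(y,\rho)$. Evaluate at $y$ and average over $\rho\in(r/2,r)$. Since $s<1$, the average of the kernels in (F2) is at most $C\Phi_{y,r}$. For the second assertion take $U=G(x,\cdot)$. ∎

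**Lemma 4.** *For $0<h\le r$, we have $\displaystyle\int_{\Sigma_h}v^2\lesssim r^{4s-n}(h/r)^{2s+1}$.*

*Proof.* By (8), we may assume that $h$ is smaller than a constant depending on $\Omega$. Then $\Sigma_h$ is covered by a fixed finite family of balls $B=B(\xi,r_0/4)$ with $\xi\in\partial\Omega$. Fix one of them. In $B(\xi,r_0)$, write $\Omega=\{x_n>g(x')\}$. Take $0\le\zeta\in C_c^\infty(B(\xi,r_0/2))$ with $\zeta=1$ on $B$, and set
$$T(x)=x-(1+\operatorname{Lip}g)\,h\,\zeta(x)e_n,\qquad w=v\circ T .$$

The map $T$ moves points downwards, and $x_n-g(x')\le(1+\operatorname{Lip}g)\delta(x)$ on $B\cap\Sigma_h$. Hence $T$ sends both $\Omega^c$ and $B\cap\Sigma_h$ into $\Omega^c$, and $w$ vanishes on both sets.

Since $T-\mathrm{id}=O(h)$ in $C^1$, the map $T$ is a diffeomorphism that changes distances and volumes by factors $1+O(h)$. Also $|\nabla\log\Phi|\lesssim1/r$ and $v\ge0$. Changing variables gives $w\in X$ and
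$$\mathcal E(w)\le(1+Ch)\,\mathcal E(v),\qquad \int\Phi w\ge(1-Ch/r)\int\Phi v .$$
By (F1) and (8),
$$\mathcal E(v-w)=\mathcal E(v)-2\int\Phi w+\mathcal E(w)\lesssim\frac hr\,\mathcal E(v)\lesssim\frac hr\,r^{2s-n}.$$

On the other hand, $v-w$ equals $v$ on $B\cap\Sigma_h$ and vanishes on $\Omega^c$. Since $|B(x,2h)\setminus\Omega|\gtrsim h^n$ for $x\in\Sigma_h$,
$$\mathcal E(v-w)\gtrsim\int_{B\cap\Sigma_h}v(x)^2\int_{\Omega^c}\frac{dz}{|x-z|^{n+2s}}\,dx\gtrsim h^{-2s}\int_{B\cap\Sigma_h}v^2 .$$
Combine the two bounds and sum over the balls. ∎

**Proof of Theorem 1(a).** Lemmas 3 and 4 give $S(2,s+\frac12)$. For $p\le2$, Hölder's inequality on the annulus gives $S(p,s+\frac12)$, and $t<s+\frac12$.

For $p>2$, use $\int G^p\le(\sup G)^{p-2}\int G^2$ together with (2). This gives $S(p,\sigma)$ with
$$\sigma p=2s+1+\beta(p-2).$$
The inequality $t<\sigma$ is exactly $p<P(t,\beta)$. So Proposition 2 proves (4) when $t\ne1$.

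If $t=1$, take $p_1<p$ close to $p$ and put $t_1=1+n/p_1-n/p>1$. The pair $(t_1,p_1)$ satisfies the hypotheses with the same $q$. The fractional Sobolev inequality gives $W^{t_1,p_1}\subset W^{1,p}$, and (4) follows. ∎

**Proof of Theorem 1(c).** Choose $\tilde p>p$ for which (1) holds. We verify $S(p,\sigma)$ with $\sigma=s+1/p-1/\tilde p>s$. Proposition 2 then applies with $t=s$.

Let $\rho=r_0r/20$. We may assume that $h\le\rho/2$. Then $\Sigma_h\cap A(y,r)$ is covered by boundedly many sets $D=D_\rho(\xi)$ with $\xi\in\partial\Omega$ and $|\xi-y|\ge r/2>8\rho$.

For each such set, $|D|\approx r^n$ and $|D\cap\Sigma_\tau|\lesssim\tau r^{n-1}$ for all $\tau>0$. Hence $\int_D\delta^{-s}\lesssim r^{n-s}$. Since $G(\cdot,y)\lesssim r^{2s-n}$ on $D$, (1) gives
$$\|G(\cdot,y)/\delta^s\|_{L^{\tilde p}(D)}\lesssim r^{s-n+n/\tilde p}.$$
By Hölder's inequality,
$$\|G(\cdot,y)\|_{L^p(D\cap\Sigma_h)}\lesssim h^s\,r^{s-n+n/\tilde p}\,(hr^{n-1})^{1/p-1/\tilde p}=r^{2s-n+n/p}(h/r)^\sigma .\qquad∎$$

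## 4. A barrier: proof of (b)

Let $R=\{-\rho e_n:\rho\ge0\}$. We need a continuous function $W\ge0$ that is homogeneous of degree $b$, and is positive, smooth and $s$-harmonic off the ray $R$. If $b=0$, take $W=1$.

If $b>0$, then $n=2$ and $2b-1=2s-n\in(-1,0)$. Take
$$W(x)=\int_0^\infty\big(\rho^{2b-1}-|x+\rho e_2|^{2b-1}\big)\rho^{-b}\,d\rho .$$
The integral converges absolutely and is homogeneous of degree $b$. For $|x|=1$, the integrand lies between its values at $x=-e_2$ and $x=e_2$, so $W$ is continuous. As a function of $x$, the integrand is a constant minus a multiple of the fundamental solution with pole on $R$. So $W$ is smooth off $R$ and, by Fubini's theorem, $s$-harmonic there.

Substituting $\rho\mapsto1/\rho$ on $(1,\infty)$ gives
$$\begin{aligned}W(-e_2)&=\int_0^1\Big(\rho^{b-1}+\rho^{-b-1}-(1+\rho)(1-\rho)^{2b-1}\rho^{-b-1}\Big)d\rho\\&=\frac1b\Big[\rho^b-\rho^{-b}+(1-\rho)^{2b}\rho^{-b}\Big]_0^1=0 .\end{aligned}$$
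At every other point of the unit circle the integrand is strictly larger. Hence $W=0$ on $R$ and $W>0$ off $R$.

**Proof of Theorem 1(b).** There is an open circular cone $\Gamma$ with axis $R$ such that, in the chart at any $\xi\in\partial\Omega$, the set $\xi+\Gamma$ does not meet $D_{r_0}(\xi)$. Let $S=\{|x|=1\}\setminus\Gamma$. Choose $\chi\not\equiv0$, smooth off the origin and homogeneous of degree $0$, with $0\le\chi\le1$ and $\chi=0$ near $S$. For $0\le\varepsilon<s-b$, put
$$V_\varepsilon(x)=|x|^\varepsilon\big((1-\chi(x))W(x)+\varepsilon|x|^b\big).$$

Since $LW=0$ on $S$,
$$LV_0(x)=c_{n,s}\int\frac{\chi(z)W(z)}{|x-z|^{n+2s}}\,dz\ge c>0\qquad(x\in S).$$
As $\varepsilon\to0$, we have $V_\varepsilon\to V_0$ almost everywhere and in $C^2$ near $S$, while $V_\varepsilon\lesssim(1+|x|)^s$. Hence $LV_\varepsilon\to LV_0$ uniformly on $S$. Fix a small $\varepsilon>0$, and put $V=V_\varepsilon$ and $\beta=b+\varepsilon$. By homogeneity,
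$$V\approx|x|^\beta\ \text{ on }\mathbb R^n,\qquad LV\gtrsim|x|^{\beta-2s}\ \text{ off }\Gamma\cup\{0\}.$$

Compare $v=v_{y,r}$ with $C_1r^{2s-n-\beta}V(\cdot-\xi)$ in $O=D_{r_0r}(\xi)$. For large $C_1$, the fractional Laplacian of the latter function is at least $r^{-n}\ge\Phi$ in $O$. By (8), it also dominates $v$ outside $O$. So (F3) gives
$$v(x)\lesssim r^{2s-n-\beta}|x-\xi|^\beta.$$
Take $\xi$ nearest to $x$ and $r=|x-y|$. Lemma 3 then gives (2). ∎

## 5. Optimality: proof of (d)

Let $d=\max\{n-1-2s,0\}$, so that $P_0=(n-d)/(t-b)$. If $d=0$, let $E=\{0\}$. Otherwise let $E\subset[0,1]^{n-1}$ be the product of $n-1$ copies of the two-branch self-similar Cantor set of dimension $d/(n-1)$. In both cases, the natural probability measure $\mu$ on $E$ satisfies $\mu(B(a,\rho))\approx\rho^d$ for $a\in E$ and $0<\rho\le7$.

For $M>3$ and $0<r\le1$, define
$$\Omega_M=\{x\in(-10,10)^n:\ x_n>-M\operatorname{dist}(x',E)\},$$
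$$B_{a,r}=B\big((a,2r),r\big),\qquad Y_r=\bigcup_{a\in E}B_{a,r}.$$
Then $\Omega_M$ is a bounded Lipschitz domain and $Y_r\Subset\Omega_M$. A maximal $2r$-separated subset of $E$ has $\gtrsim r^{-d}$ points, so $|Y_r|\gtrsim r^{n-d}$. Let $u=\mathcal G1$ in $\Omega_M$.

**Lemma 5.** *For each $\nu\in(b,1)$ there are $M$ and $c>0$ such that $u\ge cr^\nu$ on $Y_r$ along a sequence $r\to0$.*

This implies (d). Given $p>P_0$, choose $\nu\in(b,1)$ with $\nu+(n-d)/p<t$, and let $z=(M+3)re_n$. For $x\in Y_r$, both $x-z$ and $x-2z$ lie outside $\Omega_M$. If $u$ belonged to $W^{t,p}(\mathbb R^n)$, then (F4) would give
$$r^{\nu+(n-d)/p}\lesssim\|u\|_{L^p(Y_r)}\le\|u-2u(\cdot-z)+u(\cdot-2z)\|_p\lesssim r^t$$
along the sequence, which is impossible.

**Proof of Lemma 5 when $b>0$.** Here $n=2$, $E=\{0\}$ and $\nu<1<2s$. Let $\gamma=\nu/b>1$. For $x\notin R$ we have $LW(x)=0$, so
$$L(W^\gamma)(x)=-c_{2,s}\int\frac{W(z)^\gamma-W(x)^\gamma-\gamma W(x)^{\gamma-1}\big(W(z)-W(x)\big)}{|x-z|^{2+2s}}\,dz .$$
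The numerator is nonnegative by convexity. For $|x|=1$, it is at least $1$ on a fixed ball far out on the positive $x_2$-axis. By homogeneity, $L(W^\gamma)\le-c|x|^{\nu-2s}$ off $R$.

Put
$$Z=W^\gamma-\varepsilon|x|^\nu-C_1|x|,\qquad C_1=\max_{|x|=1}W^\gamma .$$
For small $\varepsilon>0$, homogeneity of each term gives
$$LZ\le-\tfrac c2|x|^{\nu-2s}+C|x|^{1-2s}\le C_2\qquad\text{off }R.$$
Also $Z\gtrsim r^\nu$ on $Y_r$ for small $r$, provided $\varepsilon$ is smaller than the minimum of $W^\gamma$ on the upper unit half-circle.

We have $Z\le0$ for $|x|\ge1$. Since $W$ is continuous and vanishes on $R$, we also have $Z\le0$ on $\{x_2\le-M|x_1|\}$ for large $M$. Thus $Z\le0$ outside $\Omega_M$, and (F3) gives $C_2u\ge Z$. ∎

**Proof of Lemma 5 when $b=0$.** Now $d+1=n-2s$. Fix $a\in E$ and $0<r\le1$. The constants below are independent of $a$, $r$ and $M$. Let $\omega$ be the product of $\mu|_{B(a,7r)}$ with Lebesgue measure on $(-4r,0)$. It is supported in $\Omega_M^c$ and has mass at most $Cr^{n-2s}$. Define two Riesz potentials,
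$$w(x)=\frac{r^{n-2s}}{|B_{a,r}|}\int_{B_{a,r}}|x-y|^{2s-n}\,dy,\qquad I(x)=\int|x-y|^{2s-n}\,d\omega(y),$$
and put $Z=w-4^{2s-n}-\varepsilon I$, with $\varepsilon>0$ to be chosen. Then $Z\le w\le C_0=C_0(n,s)$, and $Z$ is $s$-harmonic in $O=\Omega_M\setminus\overline{B_{a,r}}$.

Let $2c_0=3^{2s-n}-4^{2s-n}$, and choose $\lambda\in(0,1)$ with $\lambda^\nu\le c_0/C_0$. On $B_{a,\lambda r}$ we have $w\ge3^{2s-n}$ and $I\le C\lambda^{2s-n}$. We can therefore fix $\varepsilon=\varepsilon(\lambda)$ so that
$$Z\ge c_0\quad\text{on }B_{a,\lambda r}.$$

Next we choose $M$ so that $Z\le0$ outside $\Omega_M$. Let $x\notin\Omega_M$. If $|x-(a,2r)|\ge5r$, then $w(x)\le4^{2s-n}$ and we are done. Otherwise $-3r<x_n\le-M\operatorname{dist}(x',E)$, so $|x'-a_0|<3r/M$ for some $a_0\in E$. For $3r/M<\rho<r$, the set $B(a_0,\rho)\times(x_n-\rho,x_n)$ lies in $B(x,3\rho)$ and has $\omega$-measure at least $c\rho^{n-2s}$. Hence
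$$I(x)=(n-2s)\int_0^\infty\frac{\omega(B(x,\rho))}{\rho^{n-2s}}\,\frac{d\rho}\rho\ge c\log\frac M3 .$$
For large $M$ this gives $\varepsilon I(x)\ge C_0$, so $Z(x)\le0$.

Let $m(r)=\inf_{Y_r}u>0$. The function $u-m(r)Z/C_0$ is lower semicontinuous, satisfies $L(u-m(r)Z/C_0)=1$ in $O$, and is nonnegative outside $O$. By (F3) it is nonnegative everywhere. Since $a\in E$ was arbitrary,
$$m(\lambda r)\ge\frac{c_0}{C_0}\,m(r)\ge\lambda^\nu m(r).$$
Thus $m(\lambda^j)\ge\lambda^{j\nu}m(1)$ for all $j\ge0$. ∎

This completes the proof of Theorem 1.

## 6. Complement: the reverse Hölder exponent

Ma and Yang also show that $p_\Omega^{\rm vol}\ge P(s,\beta_\Omega)$ [MY, Proposition 1.4]. We did not need this, but it too follows from Lemmas 3 and 4. The pointwise bound in the proof is a version of an estimate in [BKK].

**Proposition 6.** *If $\beta$ is a decay exponent, then (1) holds for $1<p<P(s,\beta)$.*

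*Proof.* We may assume $p\ge2$. Let $\Phi=\Phi_{\xi,r}$ and $v=\mathcal G\Phi$. Integrating (2) gives $v\lesssim r^{2s-n}(\delta/r)^\beta$. Together with Lemma 4, this yields $\|v\|_{L^p(\Sigma_h)}\lesssim r^{2s-n+n/p}(h/r)^\sigma$ for $h\le r$, with $\sigma>s$ as in the proof of (a). Summing over $h=2^{-j}r$,
$$\|v/\delta^s\|_{L^p(D_r(\xi))}\lesssim r^{s-n+n/p}. \tag{9}$$

Let $U$ be admissible in $B(\xi,8r)$, and put $m=\int U\Phi$. By Lemma 3, $U\le C_1m$ on $B(\xi,4r)$. Take a standard cutoff $\zeta$ supported in $B(\xi,2r)$ and equal to $1$ on $B(\xi,r)$. The function
$$w=U\mathbf 1_{B(\xi,4r)}-C_1m(1-\zeta)$$
is nonpositive outside $D_{2r}(\xi)$. Inside, it satisfies $Lw\le Cr^{-2s}m\le C'r^{n-2s}m\,\Phi$. By (F3), $U\lesssim r^{n-2s}m\,v$ on $D_r(\xi)$. By (9), the left side of (1) is at most $Cmr^{-s}$.

Finally, take a ball $B(A,cr)\subset D_r(\xi)$ and test $LU=0$ with $\psi((\cdot-A)/(cr))$, where $\psi$ is the bump from Section 2. Since $L\psi\le C\mathbf 1_{B(0,1)}-c'(1+|z|)^{-n-2s}$, we get $m\lesssim r^{-n}\int_{D_r(\xi)}U$. As $\delta\le r$ on $D_r(\xi)$, (1) follows. ∎

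## References

- [ASSS] G. Akagi, G. Schimperna, A. Segatti, L. V. Spinolo, *Quantitative estimates on localized finite differences for the fractional Poisson problem, and applications to regularity and spectral stability*, arXiv:1606.06489.
- [Bo] K. Bogdan, *The boundary Harnack principle for the fractional Laplacian*, Studia Math. 123 (1997), 43–80.
- [BB+] K. Bogdan, T. Byczkowski, T. Kulczycki, M. Ryznar, R. Song, Z. Vondraček, *Potential Analysis of Stable Processes and its Extensions*, Lecture Notes in Math. 1980, Springer, 2009.
- [BKK] K. Bogdan, T. Kulczycki, M. Kwaśnicki, *Estimates and structure of α-harmonic functions*, Probab. Theory Related Fields 140 (2008), 345–381.
- [BN] J. P. Borthagaray, R. H. Nochetto, *Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains*, J. Funct. Anal. 284 (2023); arXiv:2110.02801.
- [CFR] R. Colombo, X. Fernández-Real, X. Ros-Oton, *The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability*, arXiv:2607.14909.
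- [Da] B. E. J. Dahlberg, *$L^q$-estimates for Green potentials in Lipschitz domains*, Math. Scand. 44 (1979), 149–170.
- [FR] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Birkhäuser, 2024.
- [He] L. I. Hedberg, *On certain convolution inequalities*, Proc. Amer. Math. Soc. 36 (1972), 505–510.
- [La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
- [MY] W. Ma, S. Yang, *Optimal global Sobolev estimates for fractional Dirichlet problems in bounded Lipschitz domains*, arXiv:2610.05753.
- [Mi] K. Michalik, *Sharp estimates of the Green function, the Poisson kernel and the Martin kernel of cones for symmetric stable processes*, Hiroshima Math. J. 36 (2006), 1–21.
- [Sa] G. Savaré, *Regularity results for elliptic equations in Lipschitz domains*, J. Funct. Anal. 152 (1998), 176–201.
- [Si] L. Silvestre, *Regularity of the obstacle problem for a fractional power of the Laplace operator*, Comm. Pure Appl. Math. 60 (2007), 67–112.
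- [TTV] S. Terracini, G. Tortone, S. Vita, *On $s$-harmonic functions on cones*, Anal. PDE 11 (2018), 1653–1691.
- [Tr] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.
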